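\documentclass[10pt,aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{Axion Dark Matter and the Chiral Magnetic Effect in Weyl Semimetals:\\
Dynamical Response, Ultimate Reach and a Magnon-Assisted Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Axion dark matter has been predicted to drive a mass-independent chiral magnetic current through a Weyl semimetal, large enough to probe $g_{ae}\simeq3\times10^{-14}$. Starting from the microscopic coupling, we derive the current in kinetic theory for arbitrary bands, scattering rates and external load. The predicted formula is an unattainable limit of the result. We then prove a sensitivity bound that holds for every electrical readout and is sharp to within a factor $1.3$. For a $1\,{\rm cm^3}$ sample with the proposed parameters it requires $g_{ae}\gtrsim3\times10^{-12}$, even if the nodes are given the proposed coupling. A second bound, for passive detectors, needs no kinetic theory. Finally, we show that the axion wind produces a much larger chiral current in a Weyl ferromagnet without inversion symmetry. For illustrative parameters and an ideal photon counter, its reach near $10^{-4}\,$eV is $2.5\times10^{-13}\,({\rm cm^3}/V)^{1/2}$.
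\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Most of the matter in the Universe is dark\,\cite{Planck}. The axion, first proposed to solve the strong CP problem\,\cite{PQ}, can supply this dark matter (DM) as a coherently oscillating field\,\cite{misalign}, and so can more general axion-like particles. Red-giant cooling limits their coupling to electrons to $g_{ae}\lesssim1.3\times10^{-13}$\,\cite{RG}, which sets the target for laboratory searches\,\cite{review}.

Several proposals use the chiral magnetic effect (CME)\,\cite{FKW}, with $\mu_5=g_{ae}\dot a/2m_e$ as an axial chemical potential. Hong \emph{et al.}\,\cite{Hong22,Hong25} obtained a current in ordinary conductors that is suppressed by the Fermi velocity, and Hong has since estimated its reduction by impurity scattering\,\cite{Hong26}. Bose, Chandra, Mandal and Ray\,\cite{Bose} argued that a Weyl semimetal carries the unsuppressed current $e^2\mu_5\mathbf B/2\pi^2$. With a $1\,$fA threshold this would give a reach of $2.6\times10^{-14}$, and would beat the stellar limit for $10^{-17}\lesssim m_a/{\rm eV}\lesssim10^{-4}$. Slonczewski\,\cite{Slon} and Berlin \emph{et al.}\,\cite{BMTZ}, on the other hand, describe the same coupling as a force on spin-polarized electrons, which vanishes with $m_a$ and is screened in conductors.

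In this article we reconcile these descriptions and determine how far the effect can reach. For any number of Weyl nodes with a common intervalley relaxation time $\tau$, the short-circuit current at frequency $\omega=m_a$ is
\begin{equation}\label{eq:main}
 \mathbf J=\frac{e^2}{2\pi^2}\,\mu_5\mathbf B\;\xi\;\frac{-i\omega\tau}{1-i\omega\tau},
 \qquad \xi=\frac12\sum_iC_i\,\xi_i .
\end{equation}
Here $C_i$ is the topological charge of node $i$, and $\xi_i$ is the average of $\bm\sigma\cdot\bm\pi/m_e$ over its Fermi surface. Ref.\,\cite{Bose} corresponds to $\xi=1$, $\omega\tau\to\infty$ and a load of zero impedance, none of which holds in the proposed experiment. Our main results are a limit on every electrical readout, Eq.~\eqref{eq:bound1}; a limit on passive mass scans that does not depend on transport modelling, Eq.~\eqref{eq:scan}; and a magnon-assisted CME that is subject to neither, Eq.~\eqref{eq:Nmag}.

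We build on several known ideas. The CME vanishes in equilibrium\,\cite{VF}, and its relaxation after a shift of the nodes has been studied for strain and sound\,\cite{strain,sound} with the kinetic theory of Ref.\,\cite{SS}. Sum rules have been used to limit searches for the axion--photon coupling\,\cite{Chaudhuri,Lasenby} and for DM scattering\,\cite{scatter}, and fidelity to limit waveform detection\,\cite{Tsang}. To our knowledge, the matching of the axion to the nodes, the two limits and the magnon-assisted axion signal are new.

\section{Axion-Driven Current in Weyl Semimetals}
\label{sec:current}

We set $\hbar=c=k_B=1$, give the electron charge $-e$, and take $\mathbf B=B\hat{\mathbf z}$. For nonrelativistic electrons, the interaction $(g_{ae}/2m_e)\,\partial_\mu a\,\bar\psi\gamma^\mu\gamma^5\psi$ reduces to\,\cite{BMTZ}
\begin{equation}\label{eq:H}
 H_{ae}=-\mu_5Q-\mathbf b\cdot\sum_p\bm\sigma_p,\qquad Q=\sum_p\hat\xi_p .
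\end{equation}
The sums run over electrons, $\hat\xi=\bm\sigma\cdot\bm\pi/m_e$ is built from the true spin and the kinetic momentum, and $\mathbf b=g_{ae}\nabla a/2m_e$. For $\rho_{\rm DM}=0.3\,{\rm GeV/cm^3}$ the amplitude of $\mu_5$ is
\begin{equation}
 \bar\mu=\frac{g_{ae}\sqrt{2\rho_{\rm DM}}}{2m_e}=2.1\times10^{-22}\,{\rm eV}\,\frac{g_{ae}}{10^{-13}} .
\end{equation}
We set the wind $\mathbf b$ to zero, as in Ref.\,\cite{Bose}, until Sec.~\ref{sec:future}.

\emph{Shift of the nodes.} The matrix $\gamma^5$ acts on the Dirac spinor of a massive electron, whereas the chirality of a Weyl node labels a pocket of the Brillouin zone. Both derivations in Ref.\,\cite{Bose} identify the two. By Eq.~\eqref{eq:H}, a band state $\lambda$ actually shifts by $-\mu_5\xi_\lambda$, with $\xi_\lambda=\langle\lambda|\hat\xi|\lambda\rangle$. The Pauli kinetic energy is $K=(\bm\sigma\cdot\bm\pi)^2/2m_e$, so
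\begin{equation}\label{eq:xibound}
 \hat\xi^2=2K/m_e,\qquad |\xi_\lambda|\le\sqrt{2K_\lambda/m_e} ,
\end{equation}
where $K_\lambda$ is the mean kinetic energy. Even compact $d$ orbitals have $K_\lambda$ of only a few hundred eV. We allow $600\,$eV, which gives $|\xi_\lambda|<0.05$.

Neither the topology nor the spectrum fixes the shift. Spin--orbit coupling in a potential $W$ adds $\bm\sigma\times\nabla W/4m_e^2$ to the velocity $\hat{\mathbf v}$. This term drops out of $\sum_a\{\sigma_a,\hat v_a\}$, so $\hat\xi=\frac12\sum_a\{\sigma_a,\hat v_a\}$. In a one-orbital model $H=\mathbf d(\mathbf k)\cdot\bm\sigma$ this gives $\hat\xi=\nabla_{\mathbf k}\cdot\mathbf d$. Take
\begin{equation}\label{eq:model}
 \mathbf d=\Big(v_x\frac{k_x^2-k_0^2}{2k_0},\;v_yk_y,\;vk_z\Big).
\end{equation}
The two nodes have $\xi_i=\pm v_x+v_y+v$, and hence $|\xi|=v_x$. Exchanging $d_x$ with $d_y$ leaves the spectrum unchanged but gives $\xi=0$.

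\emph{Dynamics.} Let $\lambda$ label the Landau bands of the crystal, with energies $E_\lambda$ and velocities $v_\lambda=\partial E_\lambda/\partial k_z$. With $f_0$ the Fermi function and $V$ the volume, define
\begin{equation}
 \langle x,y\rangle=\frac1V\sum_\lambda[-f_0'(E_\lambda)]\,x_\lambda y_\lambda ,\qquad \nu=\langle1,1\rangle ,
\end{equation}
and $\tilde\xi_\lambda=\xi_\lambda-\langle1,\xi_\lambda\rangle/\nu$. We use the Boltzmann equation, which neglects interband coherence, with golden-rule collisions that conserve only particle number. Write the occupations as
\begin{equation}\label{eq:f}
 f_\lambda=f_0(E_\lambda-\mu_5\tilde\xi_\lambda)-f_0'(E_\lambda)\,\phi_\lambda .
\end{equation}
The first term is the instantaneous equilibrium at fixed density, so collisions leave it unchanged. It carries no current, because its product with the perturbed velocity $\partial_{k_z}(E_\lambda-\mu_5\tilde\xi_\lambda)$ is a total derivative on the Brillouin zone.

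To first order in $\mu_5$ and in the electric field $\mathcal E$ along $z$, the Boltzmann equation and the current become
\begin{equation}\label{eq:boltz}
 \dot\phi+\Gamma\phi=-e\mathcal Ev-\dot\mu_5\tilde\xi,\qquad J=-e\langle v,\phi\rangle .
\end{equation}
By detailed balance, the collision operator $\Gamma$ is symmetric, and it is positive on functions orthogonal to $1$. For time dependence $e^{-i\omega t}$,
\begin{equation}\label{eq:general}
 J=e\big\langle v,(\Gamma-i\omega)^{-1}(e\mathcal Ev-i\omega\mu_5\tilde\xi)\big\rangle .
\end{equation}

If relaxation within each valley is instantaneous, $\phi$ is constant on valleys. Let $1_i$ be the indicator of valley $i$. Each Landau band has $eB/2\pi$ states per unit area, so
\begin{equation}
 \langle1_i,v\rangle=\frac{eB}{2\pi}\sum_{\rm bands}\int_i\frac{dk_z}{2\pi}\Big(-\frac{\partial f_0}{\partial k_z}\Big)=\frac{eB}{4\pi^2}\,C_i ,
\end{equation}
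where $C_i$ is the net number of upward crossings of the Fermi level and $\sum_iC_i=0$. Define the matrices $G_{ij}=\langle1_i,\Gamma1_j\rangle$ and $\hat\nu_{ij}=\langle1_i,1_j\rangle$, and collect the valley averages of $\tilde\xi$ in a vector $\tilde{\bm\xi}$. Projecting Eq.~\eqref{eq:boltz} on the $1_i$ at $\mathcal E=0$ gives
\begin{equation}\label{eq:multi}
 J=-i\omega\,\frac{e^2B}{4\pi^2}\,\mu_5\;\mathbf C^{T}(G-i\omega\hat\nu)^{-1}\hat\nu\,\tilde{\bm\xi} .
\end{equation}
When all valley imbalances relax in the same time $\tau$, this is Eq.~\eqref{eq:main}.

The current vanishes as $\omega\to0$. It must, since a constant $\mu_5$ is a static term in the Hamiltonian and cannot power a resistor. For free electrons in the lowest Landau level, $\xi_\lambda=-v_\lambda$. The limit $\omega\tau\to\infty$ then gives the factor $v_F$ of Refs.\,\cite{Hong22,Hong26}, while Eq.~\eqref{eq:boltz} shows that the drive is the effective field $-\dot\mu_5/e$ of Ref.\,\cite{BMTZ}.

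\emph{Equivalent circuit.} Let the sample have length $\ell$ along $z$, area $A$ and terminal voltage $U=\mathcal E\ell$. Expand $\phi$, $v$ and $\tilde\xi$ in orthonormal eigenfunctions of $\Gamma$ with eigenvalues $1/\tau_n$, and call the components $\phi_n$, $w_n$ and $x_n$. Each mode with $w_n\ne0$ carries a current $I_n=-eAw_n\phi_n$, and Eq.~\eqref{eq:boltz} reads
\begin{gather}
 L_n\dot I_n+R_nI_n=U+\Lambda_n\dot\mu_5 ,\label{eq:circuit}\\
 L_n=\frac{\ell}{e^2Aw_n^2},\qquad R_n=\frac{L_n}{\tau_n},\qquad \Lambda_n=\frac{\ell x_n}{ew_n}.\nonumber
\end{gather}
The sample is thus a set of parallel branches, each containing an axion-driven voltage source. We define a susceptibility $\chi_5$ and a mean relaxation time $\tau_5$ by
\begin{equation}\label{eq:chi5}
 \chi_5=\sum_n\frac{\Lambda_n^2}{L_n},\qquad \chi_5\tau_5=\sum_n\frac{\Lambda_n^2}{R_n}.
\end{equation}
Since $\Lambda_n^2/L_n=Vx_n^2$, we have $\chi_5\le V\langle\tilde\xi,\tilde\xi\rangle$.

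Our benchmark is that of Ref.\,\cite{Bose}: one pair of nodes, $B=10\,$T, $A=1\,{\rm cm^2}$, $\tau=10^{-11}\,$s and a Fermi energy of about $1\,$meV. We add $\ell=1\,$cm and a node velocity $v=10^{-3}$. Only the two chiral Landau bands then cross the Fermi level. There is a single branch, with $\nu=eB/2\pi^2v$, $\tau_5=\tau$ and
\begin{gather}
 \chi_5=V\nu\xi^2=3.9\times10^{18}\,\xi^2\,{\rm eV^{-1}},\label{eq:bench}\\
 L_1=1.8\times10^{-15}\,{\rm H},\qquad R_1=0.18\,{\rm m\Omega}.\nonumber
\end{gather}
The current through a load of impedance $Z$ has amplitude
\begin{equation}\label{eq:load}
 |I|=3.9\,{\rm fA}\;\frac{g_{ae}}{10^{-13}}\;\frac{|\xi|\,\omega L_1}{|R_1-i\omega L_1+Z|}.
\end{equation}
The prefactor is the current of Ref.\,\cite{Bose}. A SQUID input loop of only $1\,$nH reduces it to less than $4\times10^{-22}\,$A at every mass.

\section{Ultimate Sensitivity}
\label{sec:limits}

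A small current does not by itself rule out a search, because the readout could use a transformer, a resonator or quantum measurement techniques. Two effects limit what these can gain. We say that a coupling is \emph{detectable} if some test has false-alarm and miss probabilities of at most $5\%$, and we write $D_*=\ln(1/0.19)\simeq1.66$.

(i) \emph{Noise of the sample.} Each source in Eq.~\eqref{eq:circuit} is in series with a resistor, so the signal enters at the same point as that resistor's thermal and zero-point noise.

\medskip\noindent\textbf{Bound 1.} \emph{Let the sample obey Eq.~\eqref{eq:circuit}, with Gaussian quantum Johnson--Nyquist noise at temperature $T$. Connect any apparatus to its terminals for a time $t\gg1/m_a,\tau_n$. The apparatus may be active, nonlinear or adaptive, and may use nonclassical states. A signal generated in the sample is detectable only if}
\begin{equation}\label{eq:bound1}
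 \frac18\,\chi_5\tau_5\,\bar\mu^2\,m_at\,\tanh\frac{m_a}{2T}\ \ge\ D_* .
\end{equation}
\emph{For one branch and a known waveform, a matched load with homodyne detection succeeds at $1.28$ times the smallest coupling allowed by Eq.~\eqref{eq:bound1}.}
\medskip

The proof is in Appendix~\ref{app:noise}. For the benchmark and $t=1\,$yr,
\begin{equation}\label{eq:g1}
 g_{ae}\gtrsim\frac{3.3\times10^{-12}}{|\xi|}\left[\frac{10^{-4}\,{\rm eV}}{m_a}\coth\frac{m_a}{2T}\right]^{1/2}.
\end{equation}
This exceeds the stellar limit throughout the window of Ref.\,\cite{Bose}. It does so even for $\xi=1$ and $T=0$, and with the whole year spent at a known mass. Stacks and arrays help only through the total volume, as $V^{-1/2}$.

(ii) \emph{Bandwidth.} Bound 1 weakens for cleaner samples, and it inherits the approximations of kinetic theory. The next bound has neither limitation, but it applies only to passive detectors.

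\medskip\noindent\textbf{Bound 2.} \emph{Let a sample and a passive circuit be in equilibrium at temperature $T$. In linear response, the signal power $P(\omega)$ that they deliver to an output line obeys}
\begin{equation}\label{eq:sumrule}
 \int_0^\infty\frac{P(\omega)}{\omega^2}\,d\omega\le\frac\pi4\,X\bar\mu^2 ,
\end{equation}
\emph{where $X$ is the static susceptibility of $Q$. One may replace $X$ by the following values.}

\emph{(a) Suppose the Hamiltonian conserves the total electron spin along $z$ and has no spin--orbit term. Then, for arbitrary Coulomb interactions, disorder, field strength or superconducting order,}
\begin{equation}\label{eq:Xa}
 X=N_e/m_e ,
\end{equation}
\emph{where $N_e$ counts the electrons in sample and circuit.}

\emph{(b) Suppose the source is a normal two-terminal conductor of independent electrons, with arbitrary spin--orbit coupling, disorder and static exchange field. With energies measured from the Fermi level,}
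\begin{equation}\label{eq:Xb}
 X=\frac4{m_e}\sum_\lambda K_\lambda\,h(E_\lambda),
\end{equation}
\emph{where $h(E)=-f_0'(E)$ for $E\ge0$, and $h(E)=1/\max(|E|,4T)$ for $E<0$.}
\medskip

The proof is in Appendix~\ref{app:sum}. Case (a) covers the Fermi liquid of Refs.\,\cite{Hong22,Hong25,Hong26}. Case (b) includes interband transitions and Fermi arcs.

Now divide a time $t$ among any number of circuit tunings, fixed in advance, and let an isolated receiver measure the output line. Appendix~\ref{app:sum} shows that every mass in the octave $[m,2m]$ is detectable only if
\begin{equation}\label{eq:scan}
 \frac\pi4\,X\bar\mu^2t\ \ge\ D_*\max\left(\ln2,\frac Tm\right).
\end{equation}

Table~\ref{tab} evaluates these limits for $1\,{\rm cm^3}$ containing $N_e=2.5\times10^{24}$ electrons. Case (a) gives $X=4.9\times10^{18}\,{\rm eV^{-1}}$. For case (b) we make two generous assumptions: $K_\lambda\le60\max(|E_\lambda|,10\,{\rm eV})$, and at most $10^{23}$ states per eV within $10\,$eV of the Fermi level. At $10\,$mK, $h$ integrates over this window to $\frac32+\ln(10\,{\rm eV}/4T)=16.4$. The window then contributes at most $7.7\times10^{21}\,{\rm eV^{-1}}$, and deeper states at most $240N_e/m_e=1.2\times10^{21}\,{\rm eV^{-1}}$. Hence $X<10^{22}\,{\rm eV^{-1}}$. No such sample can beat the stellar limit across an octave starting below $5\times10^{-8}\,$eV, whatever its topology or purity.

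\begin{table}[t]
\caption{Lower limits on the detectable $g_{ae}$ for $V=1\,{\rm cm^3}$, $T=10\,$mK and $t=1\,$yr. Bound 1 refers to the benchmark at mass $m$, and Bound 2 to the octave $[m,2m]$. The projection of Ref.\,\cite{Bose} is about $3\times10^{-14}$ over most of this range.}
\label{tab}
\footnotesize
\begin{tabular}{ccccc}
\toprule
 &\multicolumn{2}{c}{Bound 1}&\multicolumn{2}{c}{Bound 2}\\
$m$ (eV)&$\xi=1$&$\xi=0.05$&(a)&(b)\\
\midrule
$10^{-12}$&$4.3\cdot10^{-5}$&$8.6\cdot10^{-4}$&$1.3\cdot10^{-9}$&$2.9\cdot10^{-11}$\\
$10^{-9}$&$4.3\cdot10^{-8}$&$8.6\cdot10^{-7}$&$4.2\cdot10^{-11}$&$9.3\cdot10^{-13}$\\
$10^{-6}$&$4.5\cdot10^{-11}$&$9.0\cdot10^{-10}$&$1.3\cdot10^{-12}$&$2.9\cdot10^{-14}$\\
$10^{-4}$&$3.3\cdot10^{-12}$&$6.5\cdot10^{-11}$&$1.2\cdot10^{-12}$&$2.6\cdot10^{-14}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Future Possibilities: a Magnon-Assisted Current}
\label{sec:future}

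Both bounds concern the coupling to $Q$. The wind $\mathbf b$ is smaller than $\mu_5$ by the DM velocity, but in a ferromagnet it tilts the magnetization resonantly\,\cite{Barbieri,QUAX}. The tilt moves the Weyl nodes through the exchange interaction\,\cite{Ghimire}. Precession is known to pump charge in noncentrosymmetric magnets\,\cite{Ciccarelli}, and dc currents of this kind have been predicted in Weyl semimetals\,\cite{pump}. We now calculate the linear CME current that the wind produces in this way.

Consider $N_s$ polarized spins pointing along a unit vector $\mathbf s\simeq-\hat{\mathbf z}$, and one pair of nodes in the quantum limit. Choose the $x$ axis so that the chirality-odd shift of the bands with velocities $\pm v$ is
\begin{equation}\label{eq:Delta}
 \delta E_\pm=\mp\Delta\,s_x .
\end{equation}
Inversion exchanges the two bands and preserves $\mathbf s$, so $\Delta$ vanishes in centrosymmetric crystals such as ${\rm Co_3Sn_2S_2}$ and ${\rm Co_2MnGa}$. A twofold axis along $\mathbf B$ also forbids it. Otherwise $\Delta$ can be as large as the exchange energy. For example, exchange $d_x$ with $d_z$ in Eq.~\eqref{eq:model} and add $-J_{\rm ex}(s_x\sigma_x+s_y\sigma_y)$. The chiral bands then have $\sigma_x=\pm1$ and energies $\pm(vk_z-J_{\rm ex}s_x)$, so $\Delta=J_{\rm ex}$.

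Equation~\eqref{eq:Delta} is the perturbation of Sec.~\ref{sec:current} with $\xi\mu_5$ replaced by $\Delta s_x$. Take a load $R_L$, with the series reactance tuned out across the magnetic linewidth. Equation~\eqref{eq:circuit} gives
\begin{equation}\label{eq:Imag}
 (R_1+R_L)I=-i\omega\Lambda s_x,\qquad\Lambda=\frac{\ell\Delta}{ev}.
\end{equation}
The carriers act back on $s_x$ with the force $-\sum_\lambda f_\lambda\,\partial E_\lambda/\partial s_x$. Its equilibrium part belongs to the magnetic anisotropy, and its remaining part is $(V\Delta/v)\langle v_\lambda,\phi\rangle=-\Lambda I$. For circular precession at frequency $\omega_0$, with Gilbert damping $\alpha$ from all other sources, the linearized Landau--Lifshitz--Gilbert equations are
\begin{align}
 (\omega_0-i\alpha\omega)s_x+i\omega s_y&=2b_x-2\Lambda I/N_s,\nonumber\\
 (\omega_0-i\alpha\omega)s_y-i\omega s_x&=2b_y .
\end{align}
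We eliminate $s_y$ and $I$. Near resonance and for weak damping,
\begin{equation}\label{eq:sx}
 s_x=\frac{b_x-ib_y}{\omega_0-\omega-i\omega(\alpha+r\alpha_W)},
\end{equation}
where
\begin{equation}
 r=\frac{R_1}{R_1+R_L},\qquad \alpha_W=\frac{\Lambda^2}{N_sR_1}=\frac{V\nu\Delta^2\tau}{N_s}.
\end{equation}
The quantity $\alpha_W$ is the ``breathing Fermi surface'' damping\,\cite{Kambersky} due to the chiral bands. The load receives the power
\begin{equation}
 P=\tfrac12R_L|I|^2=\tfrac12N_s\omega^2\alpha_W\,r(1-r)\,|s_x|^2 .
\end{equation}

On average $|b_x-ib_y|^2=u_\perp^2\bar\mu^2$, where $u_\perp\simeq10^{-3}$ is the rms DM velocity transverse to $\mathbf B$. Sweep $\omega_0$ over an octave, spending a time $t\,d\omega_0/(\omega_0\ln2)$ in each interval. Integrating $P/\omega$ over the Lorentzian gives the number of signal photons,
\begin{equation}\label{eq:Nmag}
 \mathcal N=\frac{\pi\,\eta\,N_su_\perp^2\bar\mu^2t}{2m_a\ln2},\qquad
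 \eta=\frac{\alpha_W\,r(1-r)}{\alpha+r\alpha_W}.
\end{equation}
The efficiency $\eta$ is largest at $r=1/(1+\zeta)$, where $\zeta=\sqrt{1+\alpha_W/\alpha}$. Its maximum is
\begin{equation}
 \eta_{\max}=\frac{\zeta-1}{\zeta+1}.
\end{equation}

As an illustration, keep the benchmark $v$ and $\tau$, and take $B=1\,$T, $\Delta=0.1\,$eV, $N_s/V=5\times10^{22}\,{\rm cm^{-3}}$, $\alpha=10^{-3}$ and $m_a=10^{-4}\,$eV. Then $\alpha_W=1.2\times10^{-3}$ and $\eta_{\max}=0.19$. On resonance the chiral shift is $|\Delta s_x|\simeq700\,\bar\mu$, compared with at most $0.05\,\bar\mu$ for the direct coupling. A background-free photon counter needs $\mathcal N=3$, so a one-year scan reaches
\begin{equation}\label{eq:gmag}
 g_{ae}\simeq2.5\times10^{-13}\left(\frac{1\,{\rm cm^3}}{V}\right)^{1/2}.
\end{equation}
At equal volume and mass, this is about $260$ times below the limit that Eq.~\eqref{eq:g1} places on any readout of the direct current with $|\xi|\le0.05$. It passes the stellar limit at $V\simeq4\,{\rm cm^3}$ and reaches $2.5\times10^{-14}$ at $100\,{\rm cm^3}$.

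Equation~\eqref{eq:gmag} is an idealized projection, and we know of no material in which all of these parameters have been measured. The volume must be divided into electrically small elements, combined in phase and thin enough that eddy-current losses fit within $\alpha$. Since $\eta<1$, the scheme does not outperform an ideal ferromagnetic haloscope with the same $N_s$. It uses the anomaly to extract a sizeable fraction of that signal through electrical contacts.

\section{Conclusion}

We have derived the axion-driven current of a Weyl semimetal from the microscopic coupling. Relative to the universal CME formula, it is reduced by a band matrix element, by intervalley relaxation and by the impedance of the readout. For the sample of Ref.\,\cite{Bose}, no electrical measurement of this current reaches the stellar limit for $m_a\le10^{-4}\,$eV. A sum rule extends the conclusion, at low masses, to passive detectors made from general band conductors. These limits assume linear response about equilibrium and do not cover pumped samples. A CME search below the stellar limit remains possible in principle near $10^{-4}\,$eV, if the axion wind drives the nodes of a noncentrosymmetric ferromagnet.

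\appendix

\section{Proof of Bound 1}
\label{app:noise}

Let $F=({\rm Tr}|\sqrt{\rho_0}\sqrt{\rho_1}|)^2$ be the fidelity between the states without and with the axion. We use three standard facts. First, $F$ cannot decrease under a quantum channel. Second, $\sqrt F$ is concave\,\cite{NC}. Third, if $\rho_1$ is obtained from a thermal bosonic state $\rho_0$ by displacing modes of frequency $\omega_k$ by $z_k$, then\,\cite{Banchi}
\begin{equation}\label{eq:fid}
 D\equiv-\ln F=\sum_k|z_k|^2\tanh\frac{\omega_k}{2T}.
\end{equation}

A test with error probabilities $p,q\le0.05$ is a channel. Its outcome distributions have
\[
 \sqrt F=\sqrt{p(1-q)}+\sqrt{q(1-p)}\le\sqrt{0.19} .
\]
Detection therefore requires $D\ge D_*$. If the axion amplitude and phase are random, concavity and Jensen's inequality give $\sqrt F\ge\mathbb E\,e^{-D/2}\ge e^{-\mathbb ED/2}$. A narrow-band displacement with mean number of quanta $\mathcal N$ is thus detectable only if
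\begin{equation}\label{eq:criterion}
 \mathcal N\tanh(m_a/2T)\ge D_* .
\end{equation}

A resistor with its quantum noise is equivalent to a semi-infinite line of impedance $R_n$ whose incoming wave $U_n^{\rm in}$ is thermal\,\cite{Yurke}. With noise included, Eq.~\eqref{eq:circuit} is the operator equation
\begin{equation}
 L_n\dot I_n+R_nI_n=U+2U_n^{\rm in}+\Lambda_n\dot\mu_5 .
\end{equation}
Switching on the axion has the same effect on the terminals as displacing $U_n^{\rm in}$ by $\Lambda_n\dot\mu_5/2$. The inductors and the whole apparatus, including measurement and feedback, form one channel acting on the incoming waves. That channel is the same under both hypotheses, so Eq.~\eqref{eq:criterion} applies to the incoming displacements. Their mean power is
\begin{equation}
 \sum_n\frac{\Lambda_n^2\,\overline{\dot\mu_5^2}}{4R_n}=\frac18\,\chi_5\tau_5\,m_a^2\bar\mu^2 .
\end{equation}
Multiplying by $t/m_a$ gives $\mathcal N$ and proves Eq.~\eqref{eq:bound1}.

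This power is additive in the volume. A sample with local response may therefore be divided into small cells, with the electromagnetic field counted as part of the apparatus. The bound then also holds for samples thicker than the skin depth, and for arrays.

For sharpness, terminate a single branch with a series capacitor that cancels $L_1$ at $\omega=m_a$, followed by a line of impedance $R_1$. The incoming wave at that frequency is fully transmitted. Homodyne detection of the signal mode gives a Gaussian variable with variance $\frac12\coth(m_a/2T)$, whose mean is shifted by $\sqrt{2\mathcal N}$. The shift is $2\sqrt D$ standard deviations. Both errors equal $5\%$ when $2\sqrt D=3.29$, that is, when $D=2.71$. Since $D\propto g_{ae}^2$, the ratio of couplings is $\sqrt{2.71/1.66}=1.28$.

\section{Proof of Bound 2}
\label{app:sum}

Let $E_j$ and $p_j$ be the exact energies and thermal weights of the whole system, including the output line. The Kubo formula for the response of $Q$ is
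\begin{equation}
 {\rm Im}\,\chi(\omega)=\pi\sum_{j,l}(p_j-p_l)|Q_{jl}|^2\,\delta(\omega-E_l+E_j).
\end{equation}
The system absorbs the power $\frac12\omega\bar\mu^2\,{\rm Im}\,\chi$, and by passivity $P$ cannot exceed this. Moreover,
\begin{equation}\label{eq:X}
 \frac2\pi\int_0^\infty\frac{{\rm Im}\,\chi}{\omega}\,d\omega
 =\sum_{E_j\ne E_l}\frac{p_j-p_l}{E_l-E_j}\,|Q_{jl}|^2\equiv X ,
\end{equation}
which proves Eq.~\eqref{eq:sumrule}. The constant is optimal. One branch of Eq.~\eqref{eq:circuit} with a resistive load gives $\int P\,d\omega/\omega^2=\frac\pi4\chi_5\bar\mu^2R_L/(R_1+R_L)$, and $X=\chi_5$ in that model.

\emph{Case (a).} The terms of $Q$ containing $\sigma_x$ or $\sigma_y$ change the total spin along $z$. The Hamiltonian and the output field conserve it, so these terms produce no linear signal. We may therefore replace $Q$ by $Q_z=\sum_p\sigma_{p,z}\pi_{p,z}/m_e$. With $M=\sum_p\sigma_{p,z}z_p$, only the kinetic energy fails to commute with $M$, and $Q_z=i[H,M]$. Equation~\eqref{eq:X} becomes
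\begin{align}
 X&=\sum_{j,l}(p_j-p_l)(E_l-E_j)|M_{jl}|^2\nonumber\\
  &=\langle[M,[H,M]]\rangle=N_e/m_e .
\end{align}

\emph{Case (b).} We first show that the circuit does not change $X$. Write the response of the sample as
\[
 I=YU+\kappa\mu_5,\qquad \delta Q=\kappa'U+\chi_0\mu_5 .
\]
A load $Z$ imposes $U=-ZI$, so
\begin{equation}
 \chi=\chi_0-\frac{\kappa\kappa'}{Y+1/Z}.
\end{equation}
By a normal conductor we mean one with finite dc responses, $Y(0)>0$, and no equilibrium transport current, $\kappa(0)=0$. Since ${\rm Re}(1/Z)\ge0$, the second term vanishes as $\omega\to0$. It also vanishes as $\omega\to\infty$, where the capacitance across the terminals shorts them. The Kramers--Kronig relation then gives $X=\chi_0(0)$.

For independent electrons,
\begin{equation}
 \chi_0(0)\le\sum_{\lambda,\lambda'}|\hat\xi_{\lambda\lambda'}|^2\,
 \frac{f_0(E_\lambda)-f_0(E_{\lambda'})}{E_{\lambda'}-E_\lambda},
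\end{equation}
where the quotient means $-f_0'$ at equal energies. For $E_{\lambda'}\ge E_\lambda$ the quotient is at most $h(E_\lambda)$:
\begin{itemize}
\item If $E_\lambda\ge0$, this follows from the convexity of $f_0$ at positive energies.
\item If $E_\lambda<0$, the bound $1/4T$ follows from $|f_0'|\le1/4T$. The bound $1/|E_\lambda|$ is immediate for $E_{\lambda'}\ge0$. For $E_{\lambda'}<0$, concavity makes the quotient no larger than its value at $E_{\lambda'}=0$.
\end{itemize}
Symmetry in $\lambda\leftrightarrow\lambda'$ and completeness now give $\chi_0(0)\le2\sum_\lambda h(E_\lambda)\langle\lambda|\hat\xi^2|\lambda\rangle$. With Eq.~\eqref{eq:xibound}, this is Eq.~\eqref{eq:Xb}.

\emph{Scanning.} If tuning $c$ is used for a time $t_c$, an axion of mass $m_a$ emits $\mathcal N(m_a)=\sum_ct_cP_c(m_a)/m_a$ quanta. Here we neglect the fractional axion linewidth of $10^{-6}$ and take $m_at_c\gg1$. By Eq.~\eqref{eq:sumrule},
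\[
 \int\mathcal N\,\frac{dm_a}{m_a}\le\frac\pi4X\bar\mu^2t .
\]
With Gaussian noise, the outgoing field is a displaced thermal state. Equation~\eqref{eq:criterion} then requires $\mathcal N\ge D_*\coth(m_a/2T)$ at each mass. Integrating over $[m,2m]$ and using $\coth x\ge\max(1,1/x)$ gives Eq.~\eqref{eq:scan}.

\end{document}
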